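\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setkomafont{title}{\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\per}{\mathcal{T}}
\newcommand{\Rot}{\mathcal{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{A short proof of the Oseen-type resolvent estimates for flow past a rotating body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eiter proved that the resolvent problem for linearized viscous flow past a translating and rotating body is well posed in homogeneous Sobolev spaces at every point of the imaginary axis, with estimates that are uniform under a non-resonance condition. We give a short proof of this theorem. Resolvent parameter, rotation and translation are treated as a single operator, which generates a group of isometries. The whole-space estimate then follows from maximal regularity of the heat equation, and the non-resonance condition enters only through Taylor's formula. In an exterior domain, one duality argument gives both uniqueness and the uniform constants. The proof also shows that most of the estimate requires no non-resonance condition, so that the linear time-periodic problem is well posed for every period in a slightly larger space.
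\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be an exterior domain, and let $\lambda,\omega>0$ and $s\in\R$. We study the resolvent problem
\begin{equation}\label{res}
\left\{\begin{aligned}
isv+\omega\Rot v-\lambda\partial_1v-\Delta v+\nabla p&=g&&\text{in }\Omega,\\
\Div v&=0&&\text{in }\Omega,\\
v&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $\Rot v:=e_1\wedge v-(e_1\wedge x)\cdot\nabla v$. It governs the Fourier modes of the time-periodic problem
\begin{equation}\label{tp}
\left\{\begin{aligned}
\partial_tu+\omega\Rot u-\lambda\partial_1u-\Delta u+\nabla\mathfrak p&=f&&\text{in }\T\times\Omega,\\
\Div u&=0&&\text{in }\T\times\Omega,\\
u&=0&&\text{on }\T\times\partial\Omega,
\end{aligned}\right.
\end{equation}
with $\T=\R/\per\Z$ for a period $\per>0$. This is the linearization of the Navier--Stokes equations, written in the frame of a body with translational velocity $\lambda e_1$ and angular velocity $\omega e_1$.

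For $s=0$ and $\Omega=\R^3$, the $L^q$ theory goes back to Farwig, Hishida and M\"uller \cite{FHM} and to Farwig \cite{Fa06}. Farwig's bound for $\nabla^2v$ is independent of $\lambda$ and $\omega$, while no such bound holds for the separate transport terms \cite{Fa05}. Galdi and Kyed \cite{GK} simplified these proofs by passing to a rotating frame, in which the problem becomes a time-periodic Oseen system. In exterior domains, Eiter and Kyed \cite{EK} treated $s\in\omega\Z$, and Eiter treated all $s\in\R$, first for $\lambda=0$ \cite{EiStokes} and then for $\lambda>0$ \cite{Ei}. The main theorem of \cite{Ei} is Theorem~\ref{thm:main} below.

The proof in \cite{Ei} is the only one known to us. In the whole space it passes through two auxiliary time-periodic problems, and it uses the transference principle together with the multiplier theorems of Marcinkiewicz and Lizorkin. In an exterior domain it combines a uniqueness lemma, a localized estimate, a contradiction argument covering three limiting regimes of the parameters, and a Galerkin scheme on invading domains. Several of these steps are carried out by reference to \cite{EK,EiStokes}.

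Our proof keeps the operator
\[
D:=is+\omega\Rot-\lambda\partial_1
\]
in one piece until the last step. This has three advantages.
\begin{enumerate}[label=\roman*.]
\item In $\R^3$, the operator $D$ generates a group of $L^q$ isometries that commutes with $\Delta$. The classical estimate for the heat equation therefore bounds $\nabla^2v$ and $Dv$ with a constant that depends only on $q$.
\item After a whole number of revolutions, the group is just a translation times a phase. Taylor's formula then separates $Dv$ into its parts. This is the only place where the position of $s$ relative to $\omega\Z$ matters.
\item The operator $D$ is skew-symmetric, so the energy estimate is free of parameters. It controls the adjoint problem with compactly supported data. By duality, this removes the error term left by localization and proves uniqueness at the same time.
\end{enumerate}
Apart from standard inequalities, we use only the classical facts on the heat equation, the Helmholtz decomposition and the Stokes system stated in Section~\ref{sec:prelim}. None of them involves rotation or translation, and no result of \cite{EiStokes,Ei,EK} is used.

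Several ingredients have precedents. Removing the rotation by a change of frame is the idea behind \cite{GK}, and second-order estimates for Ornstein--Uhlenbeck operators are reduced to drift-free parabolic equations in the same way; see Priola \cite{Pr}. That the drift term does not contribute to the pressure was observed by Galdi and Silvestre \cite{GS}; see also Asami and Hishida \cite{AH}. Local control of the pressure through its Neumann problem appears in Hishida and Shibata \cite{HS}. The cut-off argument is standard, and weak solutions are obtained by Lions' variant of the Lax--Milgram lemma \cite{Li}.

Sections~\ref{sec:notation} and~\ref{sec:results} contain the notation and the results, and Section~\ref{sec:prelim} lists the tools. The whole-space estimates are derived in Section~\ref{sec:whole}. In Section~\ref{sec:ext} we prove the main theorem, and in Section~\ref{sec:tp} we apply it to \eqref{tp}. The nonlinear problem and the counterexamples of \cite{Ei} are not revisited.

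\section{Notation}\label{sec:notation}

Throughout, $\Omega$ is either $\R^3$ or an exterior domain of class $C^2$, and $\Omega_\rho:=\Omega\cap B_\rho$. We fix $R>0$ with $\R^3\setminus\Omega\subset B_R$, so that $\Omega_R$ is a bounded $C^2$ domain. Functions are complex valued, $(u,w):=\int u\cdot\overline w\dd x$, and $|\cdot|$ is the Euclidean norm of a vector or tensor. The norms of $L^q(U)$ and $W^{k,q}(U)$ are $\norm{\cdot}_{q;U}$ and $\norm{\cdot}_{k,q;U}$, where $U$ is dropped if it is clear. We write $q'=q/(q-1)$, and $C^\infty_{0,\sigma}(\Omega)$ is the space of solenoidal test fields.

With $b(x):=\lambda e_1+\omega e_1\wedge x$ we have
\[
Dv=isv+\omega e_1\wedge v-b\cdot\nabla v,\qquad \Div Dv=(is-b\cdot\nabla)\Div v .
\]
By $Q(\varphi)$ we denote the rotation about $e_1$ by the angle $\varphi$. We further set
\[
d:=\dist(s,\omega\Z),\qquad \delta:=\dist(s,\omega\Z\setminus\{s\}).
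\]
Thus $\delta=\omega$ if $d=0$, and $\delta=d\le\omega/2$ otherwise.

For $q\in(1,2)$, the solution spaces of \cite{Ei} are
\begin{align*}
X^q&:=\bigl\{v\in W^{2,q}_{\rm loc}(\Omega)^3:\ \nabla^2v,\ isv+\omega\Rot v,\ \partial_1v\in L^q(\Omega),\\
&\hspace{4cm} v\in L^{2q/(2-q)}(\Omega),\ \nabla v\in L^{4q/(4-q)}(\Omega)\bigr\},\\
Y^q&:=\bigl\{p\in W^{1,q}_{\rm loc}(\Omega):\ \nabla p\in L^q(\Omega),\ p\in L^{3q/(3-q)}(\Omega)\bigr\}.
\end{align*}
We collect the quantities to be estimated in two groups:
\begin{align*}
N_q(v,p)&:=\norm{Dv}_q+\norm{\nabla^2v}_q+\norm{\nabla p}_q\\
&\qquad+|\lambda|^{1/4}\norm{\nabla v}_{4q/(4-q)}+|\lambda|^{1/2}\norm{v}_{2q/(2-q)}+\norm{p}_{3q/(3-q)},\\
S_q(v)&:=\norm{d\,v}_q+\norm{isv+\omega\Rot v}_q+\lambda\norm{\partial_1v}_q .
\end{align*}

For a Banach space $E$, let $A(\T;E)$ be the space of series $f=\sum_{k\in\Z}f_ke^{is_kt}$, $s_k:=2\pi k/\per$, with finite norm $\sum_k\norm{f_k}_E$. The spaces $\mathcal X^q$ and $\mathcal Y^q$ arise from $X^q$ and $Y^q$ when $is$ is replaced by $\partial_t$ and each Lebesgue or Sobolev space $E$ by $A(\T;E)$. In the larger space $\widetilde{\mathcal X}^q$, we require only that $\partial_tu+\omega\Rot u-\lambda\partial_1u$ belongs to $A(\T;L^q(\Omega))$, rather than $\partial_tu+\omega\Rot u$ and $\partial_1u$ separately.

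\section{Main Results}\label{sec:results}

The following is \cite[Theorem 3.1]{Ei}, where $\partial\Omega$ is assumed to be of class $C^3$.

\begin{thm}\label{thm:main}
Let $q\in(1,2)$, $s\in\R$, $\lambda>0$ and $0<\omega\le\omega_0$. For every $g\in L^q(\Omega)^3$, problem \eqref{res} has exactly one solution $(v,p)\in X^q\times Y^q$, and
\begin{equation}\label{est:main}
\begin{aligned}
&\norm{d\,v}_q+\norm{isv+\omega\Rot v}_q+\norm{\nabla^2v}_q+\lambda\norm{\partial_1v}_q+\norm{\nabla p}_q\\
&\qquad+\lambda^{1/4}\norm{\nabla v}_{4q/(4-q)}+\lambda^{1/2}\norm{v}_{2q/(2-q)}+\norm{p}_{3q/(3-q)}\le C\norm{g}_q
\end{aligned}
\end{equation}
with $C=C(\Omega,q,\lambda,\omega,s)$. If $\lambda^2\le\theta\delta$ for some $\theta>0$, one can take $C=C(\Omega,q,\lambda,\omega_0,\theta)$. If moreover $q<3/2$, one can take $C=C(\Omega,q,\omega_0,\theta)$.
\end{thm}

We prove it in a more explicit form. Put $\kappa:=1$ if $q<3/2$, and $\kappa:=\lambda^{-1/2}$ otherwise.

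\begin{thm}\label{thm:sharp}
Let $q\in(1,2)$, $s\in\R$, $0<\lambda\le\lambda_0$ and $0<\omega\le\omega_0$. For every $g\in L^q(\Omega)^3$, problem \eqref{res} has exactly one solution $(v,p)\in X^q\times Y^q$. With a constant $C=C(\Omega,q,\omega_0,\lambda_0)$, it satisfies
\begin{align}
N_q(v,p)&\le C\kappa\norm{g}_q,\label{est:N}\\
S_q(v)&\le C\kappa\,(1+\lambda^2/\delta)\norm{g}_q.\label{est:S}
\end{align}
\end{thm}

Theorem~\ref{thm:main} is an immediate consequence, because the left-hand side of \eqref{est:main} is at most $N_q(v,p)+S_q(v)$. For its first assertion choose $\lambda_0=\lambda$ and $\omega_0=\omega$. If $\lambda^2\le\theta\delta$, then $\delta\le\omega_0$ allows the choice $\lambda_0=\sqrt{\theta\omega_0}$, which gives the other two.

Since \eqref{est:N} is uniform in $s\in\R$, we can solve \eqref{tp} for any period. Below, $N_q$ and $S_q$ are taken with $s=s_k$ when applied to the $k$-th Fourier coefficients $(u_k,\mathfrak p_k)$.

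\begin{thm}\label{thm:tp}
Let $q,\lambda,\omega,C$ be as in Theorem~\ref{thm:sharp}, let $\per>0$ and $f\in A(\T;L^q(\Omega)^3)$.
\begin{enumerate}[label=\roman*.]
\item Problem \eqref{tp} has exactly one solution $(u,\mathfrak p)\in\widetilde{\mathcal X}^q\times\mathcal Y^q$, and
\[
\sum_{k\in\Z}N_q(u_k,\mathfrak p_k)\le C\kappa\norm{f}_{A(\T;L^q)} .
\]
\item If $\frac{2\pi}{\per}/\omega\in\Q$, then $\frac{2\pi}{\per}\Z+\omega\Z$ has a least positive element $\mu$, we have $u\in\mathcal X^q$, and
\[
\sum_{k\in\Z}S_q(u_k)\le C\kappa\,(1+\lambda^2/\mu)\norm{f}_{A(\T;L^q)} .
\]
\end{enumerate}
\end{thm}

As $\mu\le\omega$, the same choices of $\lambda_0$ recover \cite[Theorem 3.2]{Ei}, including its uniform constants for $\lambda^2\le\theta\mu$. The first assertion does not conflict with the non-existence result in \cite{Ei} for irrational ratios. That result concerns $q=2$ and asks for separate control of $\partial_tu+\omega\Rot u$ and $\partial_1u$.

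\section{Preliminaries}\label{sec:prelim}

We first state the classical results on which the proof rests. In all three, $q\in(1,\infty)$.

\begin{prop}[{\cite[Chapter IV]{LSU}}]\label{prop:heat}
There is $C=C(q)$ such that, for all $T>0$ and $F\in L^q((0,T)\times\R^3)$,
\[
\int_0^T\Bigl\|\nabla^2\int_0^te^{(t-\tau)\Delta}F(\tau)\dd\tau\Bigr\|_q^q\dd t\le C\int_0^T\norm{F(t)}_q^q\dd t .
\]
\end{prop}

\begin{prop}[{\cite{SS}, \cite[Chapters II and III]{Ga}}]\label{prop:helm}
Let $L^q_\sigma(\Omega)$ be the space of fields in $L^q(\Omega)^3$ whose extension by zero is solenoidal in $\R^3$.
\begin{enumerate}[label=\roman*.]
\item The space $L^q(\Omega)^3$ is the direct sum of $L^q_\sigma(\Omega)$ and the space of gradients in $L^q(\Omega)^3$, and the projection $P_\Omega$ onto $L^q_\sigma(\Omega)$ is bounded. Elements of $L^q_\sigma(\Omega)$ annihilate all gradients in $L^{q'}(\Omega)^3$.
\item If $q<3$ and $\nabla p\in L^q(\Omega)$, then $\norm{p-c}_{3q/(3-q)}\le C(\Omega,q)\norm{\nabla p}_q$ for a unique constant $c$.
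\end{enumerate}
\end{prop}

\begin{prop}\label{prop:stokes}
\begin{enumerate}[label=\roman*.]
\item \textup{(Farwig and Sohr \cite[Theorem 1.2]{FS}.)} Let $z\in1+i\R$. If $u\in W^{2,q}(\Omega_R)^3$ and $\mathfrak q\in W^{1,q}(\Omega_R)$ satisfy $zu-\Delta u+\nabla\mathfrak q=f$ and $\Div u=h$ in $\Omega_R$, and $u=0$ on $\partial\Omega_R$, then
\[
\norm{u}_{2,q}\le C(\Omega_R,q)\bigl(\norm{f}_q+\norm{\nabla h}_q+\norm{zh}_*\bigr).
\]
Here $\norm{h}_*$ is the supremum of $|\int h\psi\dd x|$ over all $\psi\in W^{1,q'}(\Omega_R)$ with mean zero and $\norm{\nabla\psi}_{q'}\le1$.
\item \textup{(\cite[Sections IV.4, IV.5 and V.1]{Ga}.)} Let $v\in W^{1,2}(\Omega_\rho)^3$ and $f\in L^2(\Omega_\rho)^3$ for all $\rho\ge R$. Suppose that $\Div v=0$, that $v=0$ on $\partial\Omega$, and that $(\nabla v,\nabla\varphi)=(f,\varphi)$ for all $\varphi\in C^\infty_{0,\sigma}(\Omega)$. Then there is $p$ with $-\Delta v+\nabla p=f$ and $(v,p)\in W^{2,2}(\Omega_\rho)^3\times W^{1,2}(\Omega_\rho)$ for all $\rho\ge R$.
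\end{enumerate}
\end{prop}

We add two elementary facts. The first is a form of Ehrling's lemma.

\begin{lem}\label{lem:ehrling}
Let $q\in(1,\infty)$, and let $K$ be a compact linear operator from $W^{2,q}(\Omega_R)^3$ to a Banach space. For each $\varepsilon>0$ there is $C_\varepsilon$ with $\norm{Ku}\le\varepsilon\norm{u}_{2,q}+C_\varepsilon\norm{u}_q$ for all $u$.
\end{lem}

\begin{proof}
Otherwise there are $u_n$ with $\norm{u_n}_{2,q}=1$, $\norm{u_n}_q\to0$ and $\norm{Ku_n}\ge\varepsilon$. By reflexivity $u_n\rightharpoonup0$ in $W^{2,q}$, so $Ku_n\to0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:lines}
Let $F\in W^{1,1}_{\rm loc}(\R^3)\cap L^m(\R^3)$ with $1\le m<\infty$. Let $a=e_j$, or let $a=b$ with $\lambda\neq0$. If $a\cdot\nabla F\in L^1(\R^3)$, then $\int a\cdot\nabla F\dd x=0$.
\end{lem}

\begin{proof}
Let $a=e_j$. On almost every line parallel to $e_j$, the function $F$ has an integrable derivative and lies in $L^m$, so it tends to zero at both ends. Fubini's theorem gives the claim. The case $a=b$ reduces to $a=e_1$ by the measure-preserving diffeomorphism $\Phi(x)=Q(\omega x_1/\lambda)x$, since $\lambda\partial_1(F\circ\Phi)=(b\cdot\nabla F)\circ\Phi$.
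\end{proof}

\section{The resolvent problem in the whole space}\label{sec:whole}

In $\R^3$ we need only \textit{a priori} estimates, and neither the pressure nor the divergence constraint plays a role. For $s,\omega,\lambda\in\R$, define a group acting on tempered vector distributions by
\[
(G_tv)(x):=e^{ist}\,Q(\omega t)\,v\bigl(Q(-\omega t)x-\lambda te_1\bigr),\qquad t\in\R .
\]
Then $\frac{\mathrm d}{\mathrm dt}G_tv=G_tDv$, and $G_t$ preserves $\norm{v}_q$ and $\norm{\nabla^2v}_q$ for every $q$. Let $L$ be either $\Delta$ or $\Delta':=\partial_2^2+\partial_3^2$. Then $G_t$, and hence $D$, commutes with $L$ and with $e^{\tau L}$. Differentiating $e^{(t-\tau)L}G_\tau v$ in $\tau$, we obtain Duhamel's formula
\begin{equation}\label{duhamel}
G_tv-e^{tL}v=\int_0^te^{(t-\tau)L}G_\tau(Dv-Lv)\dd\tau .
\end{equation}

\begin{lem}\label{lem:whole}
Let $q\in(1,2)$, $s,\omega\in\R$ and $\lambda\ne0$. If $v\in L^m(\R^3)^3$ for some $m\in(1,\infty)$ and $f:=Dv-\Delta v\in L^q(\R^3)^3$, then
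\[
\norm{Dv}_q+\norm{\nabla^2v}_q+|\lambda|^{1/4}\norm{\nabla v}_{4q/(4-q)}+|\lambda|^{1/2}\norm{v}_{2q/(2-q)}\le C(q)\norm{f}_q .
\]
\end{lem}

\begin{proof}
Use \eqref{duhamel} with $L=\Delta$, and apply Proposition~\ref{prop:heat} to $F(\tau)=G_\tau f$. Since $G_t$ preserves the norms involved,
\[
\int_0^T\norm{\nabla^2(v-G_{-t}e^{t\Delta}v)}_q^q\dd t\le CT\norm{f}_q^q\qquad\text{for all }T>0 .
\]
Hence there are $t_n\in(n,2n)$ at which the integrand is at most $2C\norm{f}_q^q$. Because $\norm{e^{t\Delta}v}_m\to0$ as $t\to\infty$, weak lower semicontinuity yields $\norm{\nabla^2v}_q\le C\norm{f}_q$. The same bound follows for $Dv=f+\Delta v$.

Now put $h:=Dv-\Delta'v$, so that $\norm{h}_q\le C\norm{f}_q$. Formula \eqref{duhamel} with $L=\Delta'$ can be written as
\[
v-G_{-t}e^{t\Delta'}v=\int_0^tG_{-\tau}e^{\tau\Delta'}h\dd\tau ,
\]
and again $\norm{e^{t\Delta'}v}_m\to0$. Let $r=2q/(2-q)$, that is, $1/q-1/r=1/2$. The two-dimensional heat semigroup maps $L^q(\R^2)$ to $L^r(\R^2)$ with norm at most $C\tau^{-1/2}$, and rotations about $e_1$ preserve the norms on each plane $x_1=\text{const}$. Therefore
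\[
\norm{v(x_1,\cdot)}_{r;\R^2}\le C\int_0^\infty\tau^{-1/2}\norm{h(x_1+\lambda\tau,\cdot)}_{q;\R^2}\dd\tau
\le C|\lambda|^{-1/2}\int_\R\frac{\norm{h(y,\cdot)}_{q;\R^2}}{|x_1-y|^{1/2}}\dd y .
\]
The Hardy--Littlewood--Sobolev inequality on $\R$ gives $|\lambda|^{1/2}\norm{v}_r\le C\norm{h}_q$. The remaining term is controlled by the Gagliardo--Nirenberg inequality $\norm{\nabla v}_{4q/(4-q)}^2\le C\norm{v}_r\norm{\nabla^2v}_q$.
\end{proof}

The next lemma splits $Dv$ into its parts. It does not refer to any equation.

\begin{lem}\label{lem:split}
Let $q\in(1,\infty)$, $s\in\R$ and $\lambda,\omega>0$. Every tempered vector distribution $v$ with $Dv,\partial_1^2v\in L^q(\R^3)^3$ satisfies
\[
\norm{d\,v}_q+\lambda\norm{\partial_1v}_q\le8E,\qquad E:=\norm{Dv}_q+\pi\frac{\lambda^2}{\delta}\norm{\partial_1^2v}_q .
\]
\end{lem}

\begin{proof}
For all $t\in\R$, the identity $\frac{\mathrm d}{\mathrm dt}G_tv=G_tDv$ and Taylor's formula give
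\[
\norm{G_tv-v}_q\le|t|\norm{Dv}_q,\qquad
\norm{v(\cdot-\lambda te_1)-v+\lambda t\partial_1v}_q\le\tfrac12\lambda^2t^2\norm{\partial_1^2v}_q .
\]
If $t\in\frac{2\pi}{\omega}\Z$, then $v(\cdot-\lambda te_1)=e^{-ist}G_tv$. We conclude that
\begin{equation}\label{period}
\norm{(e^{-ist}-1)v+\lambda t\partial_1v}_q\le|t|E\qquad\text{for }t\in\tfrac{2\pi}{\omega}\Z,\ |t|\le\tfrac{2\pi}{\delta}.
\end{equation}
If $d=0$, we take $t=2\pi/\omega$ and obtain $\lambda\norm{\partial_1v}_q\le E$.

If $d>0$, then $0<2\pi d/\omega\le\pi$, so there is $t\in\frac{2\pi}{\omega}\N$ with $\pi/2\le td\le3\pi/2$. For this $t$ we have $\cos(st)=\cos(td)\le0$. The expressions in \eqref{period} for $t$ and $-t$ add up to $(2\cos(st)-2)v$, whence $\norm{v}_q\le tE$. Thus $\norm{d\,v}_q\le\frac{3\pi}{2}E$, and \eqref{period} gives $\lambda\norm{\partial_1v}_q\le3E$.
\end{proof}

\section{The resolvent problem in an exterior domain}\label{sec:ext}

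The arguments of this section include the case $\Omega=\R^3$. Changing the signs of $s$, $\omega$ and $\lambda$ turns $D$ into $-D$ and \eqref{res} into its adjoint. For this reason we allow $s\in\R$, $|\omega|\le\omega_0$ and $0<|\lambda|\le\lambda_0$ in the four lemmas below. Constants depend only on $\Omega$, $\omega_0$, $\lambda_0$ and the Lebesgue exponents.

Let $q\in(1,2)$ and $g\in L^q(\Omega)^3$. We call a solution $(v,p)$ of \eqref{res} a \emph{$q$-solution} if
\[
(v,p)\in W^{2,q}(\Omega_\rho)^3\times W^{1,q}(\Omega_\rho)\ \text{ for all }\rho\ge R,\qquad v\in L^m(\Omega)^3\ \text{ for some }m\in(1,\infty).
\]
Every solution in $X^q\times Y^q$ is of this type. We extend $v$ by zero, so that $v\in W^{1,q}_{\rm loc}(\R^3)^3$ and $\Div v=0$ in $\R^3$. We fix a real function $\chi\in C_0^\infty(B_R)$ equal to $1$ near $\R^3\setminus\Omega$ and write
\[
v=v_0+v_1,\qquad v_0:=\chi v,\qquad v_1:=(1-\chi)v .
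\]
The first step is a formula for the pressure that contains none of the parameters.

\begin{lem}\label{lem:pressure}
Every $q$-solution satisfies $\nabla p=(I-P_\Omega)(g-\curl\curl v_0)$ in $\Omega$.
\end{lem}

\begin{proof}
The field $V:=Dv+\curl\curl v_1\in L^q_{\rm loc}(\R^3)^3$ is solenoidal in $\R^3$ and vanishes outside $\Omega$. As $-\Delta v=\curl\curl v$ in $\Omega$, the equation reads
\[
V+\nabla p=g-\curl\curl v_0\quad\text{in }\Omega .
\]
By Proposition~\ref{prop:helm} it suffices to show that $V\in L^q(\R^3)^3$.

The field $F:=V+\nabla((1-\chi)p)$ is locally in $L^q$ and equals $g$ outside $B_R$, so $F\in L^q(\R^3)^3$. The tempered distribution $H:=V-P_{\R^3}F$ is both solenoidal and a gradient. It is therefore harmonic, and
\[
H=e^{t\Delta}H=De^{t\Delta}v+\curl\curl e^{t\Delta}v_1-e^{t\Delta}P_{\R^3}F\qquad\text{for all }t>0.
\]
Since $v,v_1\in L^m$ and $P_{\R^3}F\in L^q$, the right-hand side tends to zero locally uniformly as $t\to\infty$. Hence $V=P_{\R^3}F\in L^q(\R^3)^3$.
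\end{proof}

In particular $\nabla p\in L^q(\Omega)^3$. From now on we normalize the pressure by $p\in L^{3q/(3-q)}(\Omega)$.

\begin{lem}\label{lem:local}
Every $q$-solution satisfies $N_q(v,p)\le C\bigl(\norm{g}_q+\norm{v}_{q;\Omega_R}\bigr)$.
\end{lem}

\begin{proof}
Put $E:=\norm{g}_q+\norm{v}_{1,q;\Omega_R}$.

\emph{The pressure.} By Proposition~\ref{prop:helm}, there is a bounded operator $\Pi\colon L^q(\Omega)^3\to L^{3q/(3-q)}(\Omega)$ with $\nabla\Pi=I-P_\Omega$, and Lemma~\ref{lem:pressure} says that $p=\Pi(g-\curl\curl v_0)$. The operator $\Pi$ is bounded into $W^{1,q}(\Omega_R)$, hence compact into $L^q(\Omega_R)$. We apply Lemma~\ref{lem:ehrling} to $Ku:=(\Pi\curl\curl u)|_{\Omega_R}$, where $\curl\curl u$ is extended by zero from $\Omega_R$ to $\Omega$. This operator does not depend on $s,\omega,\lambda$. We obtain
\begin{align}
\norm{\nabla p}_q+\norm{p}_{3q/(3-q)}&\le C\bigl(E+\norm{v_0}_{2,q;\Omega_R}\bigr),\label{p1}\\
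\norm{p}_{q;\Omega_R}&\le\varepsilon\norm{v_0}_{2,q;\Omega_R}+C_\varepsilon E\qquad(\varepsilon>0).\label{p2}
\end{align}

\emph{Near the body.} Let $z:=1+is$. Then
\[
zv-\Delta v+\nabla p=k,\qquad k:=g+v-\omega e_1\wedge v+b\cdot\nabla v,
\]
and $\norm{k}_{q;\Omega_R}\le CE$. The field $v_0$ vanishes on $\partial\Omega_R$ and solves
\[
zv_0-\Delta v_0+\nabla(\chi p)=\chi k-2\nabla\chi\cdot\nabla v-v\Delta\chi+p\nabla\chi,\qquad\Div v_0=v\cdot\nabla\chi
\]
in $\Omega_R$. For $\psi\in W^{1,q'}(\Omega_R)$, the field $\Psi:=\psi\nabla\chi$ has compact support in $\Omega_R$. Testing the equation for $v$ with it gives
\[
z\int(v\cdot\nabla\chi)\psi\dd x=\int\bigl(k\cdot\Psi-\nabla v:\nabla\Psi+p\Div\Psi\bigr)\dd x .
\]
By Poincar\'e's inequality, $\norm{z\,v\cdot\nabla\chi}_*\le C(E+\norm{p}_{q;\Omega_R})$. Proposition~\ref{prop:stokes}.i now yields $\norm{v_0}_{2,q;\Omega_R}\le C(E+\norm{p}_{q;\Omega_R})$. Inserting \eqref{p2} with small $\varepsilon$, and then using \eqref{p1}, we arrive at
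\begin{equation}\label{near}
\norm{v_0}_{2,q;\Omega_R}+\norm{\nabla p}_q+\norm{p}_{3q/(3-q)}\le CE .
\end{equation}
By Sobolev's embedding, $\norm{\nabla v_0}_{4q/(4-q)}+\norm{v_0}_{2q/(2-q)}\le CE$ as well.

\emph{Away from the body.} In $\R^3$ we have
\[
Dv_1-\Delta v_1=(1-\chi)(g-\nabla p)+(b\cdot\nabla\chi+\Delta\chi)v+2\nabla\chi\cdot\nabla v .
\]
By \eqref{near}, the $L^q$ norm of the right-hand side is at most $CE$, so Lemma~\ref{lem:whole} applies to $v_1$. Adding the bounds for $v_0$ and $v_1$ and using $Dv=g+\Delta v-\nabla p$, we find $N_q(v,p)\le CE$. The interpolation inequality
\begin{equation}\label{interp}
\norm{v}_{1,q;\Omega_R}\le\varepsilon\norm{\nabla^2v}_q+C_\varepsilon\norm{v}_{q;\Omega_R}
\end{equation}
with small $\varepsilon$ finishes the proof.
\end{proof}

For smooth data, solutions are provided by the Riesz representation theorem.

\begin{lem}\label{lem:exist}
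For $g\in C_0^\infty(\Omega)^3$ there is a pair $(v,p)$ that is a $q$-solution for every $q\in(1,2)$ and satisfies $\norm{v}_6\le C\norm{g}_{6/5}$.
\end{lem}

\begin{proof}
Let $\mathcal H\subset L^6(\Omega)^3$ be the completion of $C^\infty_{0,\sigma}(\Omega)$ in the norm $\norm{\nabla\cdot}_2$. For $\varphi\in C^\infty_{0,\sigma}(\Omega)$, define $J\varphi\in\mathcal H$ by
\[
(u,J\varphi)_{\mathcal H}=(\nabla u,\nabla\varphi)-(u,D\varphi)\qquad\text{for all }u\in\mathcal H .
\]
As $\operatorname{Re}(\varphi,D\varphi)=0$, the choice $u=\varphi$ shows that $\norm{\varphi}_{\mathcal H}\le\norm{J\varphi}_{\mathcal H}$. So $J\varphi\mapsto(g,\varphi)$ is a well-defined antilinear functional on the range of $J$, of norm at most $C\norm{g}_{6/5}$. It is represented by some $v\in\mathcal H$ with $\norm{v}_{\mathcal H}\le C\norm{g}_{6/5}$. This means that $(\nabla v,\nabla\varphi)=(g-Dv,\varphi)$ for all $\varphi\in C^\infty_{0,\sigma}(\Omega)$. Since $g-Dv\in L^2(\Omega_\rho)^3$ for all $\rho$, Proposition~\ref{prop:stokes}.ii supplies the pressure and the regularity.
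\end{proof}

The last ingredient is Green's formula.

\begin{lem}\label{lem:green}
Let $q,r\in(1,2)$ with $1/q+1/r=3/2$. Let $(v,p)$ be a $q$-solution with right-hand side $g$, and let $(w,\mathfrak q)$ be an $r$-solution of the adjoint problem with right-hand side $\varphi$. Then $(g,w)=(v,\varphi)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:local}, all norms in $N_q(v,p)$ and $N_r(w,\mathfrak q)$ are finite. The relation between $q$ and $r$ means that $w\in L^{q'}$ and $v\in L^{r'}$, and that $\nabla v$ and $\nabla w$ lie in mutually dual Lebesgue spaces. Proposition~\ref{prop:helm} gives $(\nabla p,w)=0=(v,\nabla\mathfrak q)$.

Because $v$ and $w$ vanish on $\partial\Omega$, the zero extensions of
\[
F:=v\cdot\overline w\in L^2,\qquad F_j:=\partial_jv\cdot\overline w\in L^{4/3}
\]
belong to $W^{1,1}_{\rm loc}(\R^3)$. They satisfy
\[
-b\cdot\nabla F=Dv\cdot\overline w+v\cdot\overline{Dw},\qquad
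\partial_jF_j=\partial_j^2v\cdot\overline w+\partial_jv\cdot\partial_j\overline w ,
\]
and each product on the right is integrable. Lemma~\ref{lem:lines} gives $(Dv,w)=(v,-Dw)$ and $(-\Delta v,w)=(\nabla v,\nabla w)$. By symmetry, the last expression also equals $(v,-\Delta w)$. Hence $(g,w)=(v,-Dw-\Delta w+\nabla\mathfrak q)=(v,\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We first show that every $q$-solution $(v,p)$ satisfies \eqref{est:N} and \eqref{est:S}.

Let $\varphi\in C_0^\infty(\Omega_R)^3$, and let $(w,\mathfrak q)$ be the solution of the adjoint problem with right-hand side $\varphi$ given by Lemma~\ref{lem:exist}. For every $r\in(1,2)$, Lemma~\ref{lem:local} yields
\[
N_r(w,\mathfrak q)\le C\bigl(\norm{\varphi}_r+\norm{w}_6\bigr)\le C\norm{\varphi}_2 .
\]
Choosing $1/r=3/2-1/q$, we get $\norm{w}_{q'}\le C\lambda^{-1/2}\norm{\varphi}_2$. If $q<3/2$, we may instead choose $1/r=5/3-1/q$. Then $r\in(1,3/2)$, and we apply Proposition~\ref{prop:helm}.ii twice. The additive constants vanish because $\nabla w$ and $w$ lie in Lebesgue spaces with finite exponents. This gives $\norm{w}_{q'}\le C\norm{\nabla^2w}_r\le C\norm{\varphi}_2$. In both cases, Lemma~\ref{lem:green} implies
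\[
|(v,\varphi)|=|(g,w)|\le C\kappa\norm{g}_q\norm{\varphi}_2 .
\]
Thus $\norm{v}_{q;\Omega_R}\le C\norm{v}_{2;\Omega_R}\le C\kappa\norm{g}_q$, and Lemma~\ref{lem:local} gives \eqref{est:N}.

Together with \eqref{interp}, these bounds show that
\[
\norm{v}_{1,q;\Omega_R}+\norm{Dv_1}_q+\norm{\nabla^2v_1}_q\le C\kappa\norm{g}_q .
\]
We apply Lemma~\ref{lem:split} to $v_1$. For $v_0$ we use $d\le\omega_0$ and $\lambda\le\lambda_0$, which give $\norm{d\,v_0}_q+\lambda\norm{\partial_1v_0}_q\le C\norm{v}_{1,q;\Omega_R}$. Since $isv+\omega\Rot v=Dv+\lambda\partial_1v$, estimate \eqref{est:S} follows. In particular, every $q$-solution belongs to $X^q\times Y^q$.

Uniqueness is \eqref{est:N} with $g=0$. For existence, approximate $g$ in $L^q(\Omega)^3$ by $g_j\in C_0^\infty(\Omega)^3$, and take the corresponding $q$-solutions from Lemma~\ref{lem:exist}. By \eqref{est:N} they form a Cauchy sequence in $L^{2q/(2-q)}(\Omega)^3\times L^{3q/(3-q)}(\Omega)$ and in $W^{2,q}(\Omega_\rho)^3\times W^{1,q}(\Omega_\rho)$ for every $\rho\ge R$. The limit is a $q$-solution with right-hand side $g$.
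\end{proof}

\section{Existence of time-periodic solutions}\label{sec:tp}

It remains to sum over the Fourier modes.

\begin{proof}[Proof of Theorem~\ref{thm:tp}]
Let $(u_k,\mathfrak p_k)$ be the solution of \eqref{res} with $s=s_k$ and $g=f_k$. The constant in \eqref{est:N} does not depend on $k$. Hence $u=\sum_ku_ke^{is_kt}$ and $\mathfrak p=\sum_k\mathfrak p_ke^{is_kt}$ define a solution of \eqref{tp} in $\widetilde{\mathcal X}^q\times\mathcal Y^q$ that obeys the first estimate. The Fourier coefficients of any solution in this class with $f=0$ are $q$-solutions with $g=0$, so they vanish.

If $\frac{2\pi}{\per}/\omega=c/n$ with coprime $c,n\in\N$, then $\frac{2\pi}{\per}\Z+\omega\Z=\mu\Z$ with $\mu=\omega/n$. Consequently $\delta\ge\mu$ for each $s=s_k$, and the second assertion follows by summing \eqref{est:S}.
\end{proof}

\end{document}
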